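\documentclass[pra,amsmath,amssymb,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dG}{\mathrm{d}\Gamma}

\begin{document}

\title{Exact one-trimer energies and saturation of binding \\ for 1D fermions with anomalous three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three species of fermions in one dimension, coupled by an attractive three-body contact force, form a trimer of binding energy $\epsilon_B$. Numerical work on up to six particles found no larger clusters. We study the ground-state energy $E$ of the renormalized continuum model analytically, for arbitrary particle numbers $N_1,N_2,N_3$. When one species has a single particle, we prove that $E=-\epsilon_B$ exactly. Such a trimer binds no further fermions, however many of the other two species are present, although the exchange force is attractive in the odd wave. For general populations, we prove that $|E|$ is at most a universal constant times $\epsilon_B\min(N_1,N_2,N_3)$. The binding energy per trimer therefore saturates, in contrast to that of bosons. Our constant is explicit but far from optimal.
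\end{abstract}

\maketitle

\section{Introduction}

Contact interactions with a dimensionless coupling give the simplest examples of a scale anomaly: renormalization trades the coupling for a binding energy. The familiar case is the two-body force in two dimensions (2D). In one dimension (1D), the three-body force plays the same role. Drut \emph{et al.}~\cite{Drut} introduced it for three species of fermions and showed that it binds a trimer at any attraction. For bosons, the same force binds larger clusters~\cite{Nishida,Guijarro}, and the binding energy grows faster than exponentially with the particle number~\cite{Sekino}.

Whether the fermionic trimer binds further particles was examined by McKenney and Drut~\cite{MD}. They treated all systems of four to six particles numerically, on a periodic lattice at zero total momentum. At strong coupling, the systems $2+1+1$, $2+2+1$, $3+1+1$, $3+2+1$ and $4+1+1$ approached one trimer plus unbound atoms, and $2+2+2$ approached two repelling trimers. Later work includes Monte Carlo thermodynamics~\cite{MJD} and approximate treatments of in-medium bound states~\cite{Tajima,HPP,HP}. Polkanov and Pastukhov~\cite{PP} found that odd-wave tetramers do appear when the masses are sufficiently different. Pauli exclusion alone therefore does not prevent binding. To our knowledge, no ground-state energy beyond three particles has been established rigorously, and it has not been shown that the binding energy per particle stays finite.

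In this work, we obtain two results that hold at arbitrary particle number. Let $E(N_1,N_2,N_3)$ be the bottom of the spectrum of the equal-mass system on the infinite line. Let $\epsilon_B$ be the trimer binding energy, and let $\nu=\min(N_1,N_2,N_3)\geq1$ be the number of trimers that can form. We prove that
\beq
\label{Eq:Main1}
E(N_1,N_2,1)=-\epsilon_B \qquad \text{for all } N_1,N_2\geq 1,
\eeq
and that, for all populations,
\beq
\label{Eq:Main2}
-C\,\nu\,\epsilon_B\;\leq\; E(N_1,N_2,N_3)\;\leq\;-\nu\,\epsilon_B ,\qquad C=10^7 .
\eeq
Equation~(\ref{Eq:Main1}) determines the energy of every one-trimer system, of which Ref.~\cite{MD} studied five. Equation~(\ref{Eq:Main2}) is stability of the second kind. We expect it to hold with $C=1$, but we do not prove this. In particular, the absence of a $2+2+2$ bound state still rests on the numerical evidence of Ref.~\cite{MD}.

The closest exact results concern two species with a two-body force. McGuire~\cite{McGuire} solved the 1D $N+1$ problem by Bethe ansatz, which is not available here. Lower bounds uniform in $N$ are known for the $N+1$ problem in three and two dimensions~\cite{MS,GL}. Recently, Goto~\cite{Goto} used Lieb's spin-reflection positivity~\cite{Lieb} to prove stability for arbitrary populations of two species of equal mass. In 2D, that work gives $E\geq-\sqrt{N_1N_2}$ in units of the dimer binding energy. Our proof of Eq.~(\ref{Eq:Main1}) shares two ideas with those papers: a Cauchy-Schwarz inequality between two species, and a comparison with a second-quantized one-body operator. The new step is to apply them at fixed imaginary time, where the third particle becomes a Gaussian well that is too shallow to bind. Our proof of Eq.~(\ref{Eq:Main2}) uses Thomson's principle~\cite{DoyleSnell}, with the kinetic energy assigned to nearest neighbors in the spirit of Dyson~\cite{Dyson}.

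Section~\ref{Sec:Hamiltonian} defines the renormalized model. Section~\ref{Sec:Formalism} develops the two methods, and Sec.~\ref{Sec:Results} applies them to prove Eqs.~(\ref{Eq:Main1}) and~(\ref{Eq:Main2}). We conclude in Sec.~\ref{Sec:Conclusions}. Two technical points are treated in the Appendix.

\section{Hamiltonian and Renormalization\label{Sec:Hamiltonian}}

We set $\hbar=m=1$ and denote the positions of the three species by $x_i$, $y_j$, $z_k$. Wavefunctions are defined on $\mathbb R^N$, with $N=N_1+N_2+N_3$, and are antisymmetric within each species. Formally,
\beq
H=T+g\sum_{i,j,k}\delta(x_i-y_j)\,\delta(y_j-z_k),\qquad T=-\tfrac12\nabla^2 .
\eeq

Each triple $\tau=(i,j,k)$ interacts on the subspace $M_\tau=\{x_i=y_j=z_k\}$. We call the other $N-3$ particles its spectators. Polar coordinates $(\rho,\theta)$ in the plane normal to $M_\tau$ are defined by
\beq
\label{Eq:Polar}
(x_i,y_j,z_k)=r\,(1,1,1)+\sqrt{\tfrac23}\,\rho\,\Big(\cos\theta,\ \cos(\theta-\tfrac{2\pi}{3}),\ \cos(\theta+\tfrac{2\pi}{3})\Big).
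\eeq
A point $Y\in M_\tau$ is specified by the center $r$ and the spectator positions. The Euclidean measure on $M_\tau$ is $dY=\sqrt3\,dr\,dX_{\rm spec}$. We write $\delta_\tau$ for this measure regarded as a distribution on $\mathbb R^N$, and $T_\tau$ for the kinetic energy along $M_\tau$.

Since $M_\tau$ has codimension two, the continuum limit is defined as for two-body forces in 2D~\cite{DFT,DR}. The contact amplitudes are functions $f_\tau\in L^2(M_\tau)$ such that the source
\beq
\sigma=\sum_\tau f_\tau\,\delta_\tau
\eeq
is antisymmetric within each species. They are the position-space counterparts of the auxiliary functions of Ref.~\cite{MD}. We put $\|f\|^2=\sum_\tau\|f_\tau\|^2$ and $G_\lambda=(T+\lambda)^{-1}$ for $\lambda>0$, and define
\beq
\label{Eq:Phi}
\Phi_\lambda[f]=\frac1{2\pi}\sum_\tau\Big\langle f_\tau,\ln\frac{T_\tau+\lambda}{\epsilon_B}\,f_\tau\Big\rangle
-\sum_{\tau\neq\tau'}\langle f_\tau\delta_\tau,\,G_\lambda\, f_{\tau'}\delta_{\tau'}\rangle .
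\eeq
The logarithm is what remains when the divergence of the $\tau=\tau'$ terms is absorbed in $1/g$. The terms with $\tau\ne\tau'$, which we call exchange terms, are bounded on $L^2$ at each fixed $N$ (see the Appendix). The domain of $\Phi_\lambda$ consists of the amplitudes for which the first sum is finite.

States of finite energy have the form $\Psi=u+G_\lambda\sigma$, with $u$ in the Sobolev space $H^1$. The renormalized Hamiltonian is given by the quadratic form
\beq
\label{Eq:Form}
\langle\Psi,(H+\lambda)\Psi\rangle=\langle u,(T+\lambda)u\rangle+\Phi_\lambda[f].
\eeq
By the resolvent identity, $H$ does not depend on $\lambda$. The first term on the right is nonnegative, so
\beq
\label{Eq:Criterion}
\Phi_\lambda[f]\geq0\ \text{ for all } f\qquad\Longrightarrow\qquad E\geq-\lambda .
\eeq

Away from the subspaces $M_\tau$, the operator $H$ acts as $T$. Near them it imposes the Bethe-Peierls condition
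\beq
\label{Eq:BP}
\Psi=\frac{f_\tau}{\pi}\ln\frac{\rho_0}{\rho}+o(1),\qquad \rho_0=e^{-\gamma}\sqrt{2/\epsilon_B},
\eeq
where $\gamma$ is Euler's constant. The trimer wavefunction is $K_0(\sqrt{2\epsilon_B}\,\rho)$. Take $\nu$ trimers and $N-3\nu$ atoms at rest, confine them to disjoint intervals with slowly varying cutoff functions, and antisymmetrize. Their energies add, and the cost of the cutoffs vanishes as the intervals grow. This gives the elementary bound
\beq
\label{Eq:Upper}
E\leq-\nu\,\epsilon_B .
\eeq
The rest of the paper concerns lower bounds.

\section{Formalism\label{Sec:Formalism}}

By Eq.~(\ref{Eq:Criterion}), we must show that the logarithm in $\Phi_\lambda$ outweighs the exchange terms. The $2+1+1$ system shows that this cannot be read off from signs. At zero total momentum, $f$ depends only on the spectator momentum $p$, and up to a positive factor
\beq
\label{Eq:211}
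\Phi_\lambda[f]=\int dp\,|f(p)|^2\ln\frac{\lambda+2p^2/3}{\epsilon_B}
+\frac{\sqrt3}{2}\int dp\,dp'\,\frac{f^*(p)f(p')}{\sqrt{\lambda+\frac34(p^2+p'^2)+\frac12pp'}} .
\eeq
The kernel is a positive superposition over $t>0$ of $e^{-3t(p^2+p'^2)/4}e^{-tpp'/2}$. On odd functions the last factor becomes $-\sinh(tpp'/2)$, which is a negative kernel. Exchange is therefore attractive in the odd wave, the channel that binds at large mass ratio~\cite{PP}. In larger systems, each triple has $N_1N_2N_3-1$ exchange terms. We now give two ways of bounding all of them at once.

\subsection{Imaginary-time method}

The heat kernel in the normal plane equals $1/(2\pi t)$ at the origin. Hence $\langle f_\tau\delta_\tau,e^{-tT}f_\tau\delta_\tau\rangle=\langle f_\tau,e^{-tT_\tau}f_\tau\rangle/(2\pi t)$. Frullani's integral then brings Eq.~(\ref{Eq:Phi}) to the heat-kernel form familiar from point interactions~\cite{AET},
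\beq
\label{Eq:Heat}
\Phi_\lambda[f]=\int_0^\infty dt\left(e^{-\epsilon_Bt}\,\frac{\|f\|^2}{2\pi t}-e^{-\lambda t}\,\langle\sigma,e^{-tT}\sigma\rangle\right).
\eeq
At fixed $t$ the evolution factorizes over the species, so we first consider one species alone.

Let $a_r^\dagger$ and $a_r$ be its field operators, and $a^\dagger(\psi)=\int dr\,\psi(r)a_r^\dagger$. For a one-body operator $S$, let $\Gamma(S)$ act as $S\otimes\dots\otimes S$ in each sector of Fock space. For a function $V$, let $\dG(V)=\int dr\,V(r)a_r^\dagger a_r$. With $K=-\frac12\partial_x^2$ and $h_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, define
\beq
A_t(r',r)=a_{r'}\,\Gamma(e^{-tK})\,a_r^\dagger .
\eeq
Moving half of the evolution past each field operator smears it with $h_{t/2}$. Thus $A_t(r',r)$ is bounded, and its adjoint is $A_t(r,r')$. We claim that, on the whole Fock space,
\beq
\label{Eq:Key}
\int dr'\,h_t(r'-r)\,A_t(r',r)^\dagger A_t(r',r)\;\leq\;\int dx\,h_t(x)^3=\frac{1}{2\sqrt3\,\pi t}.
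\eeq
The right side is the vacuum expectation value of the left side. In other words, no state of the spectators increases that value.

\subsubsection{Reduction to one particle}

By translation and scaling, we may take $r=0$ and $t=1$. Write $h=h_1$ and define
\beq
\varphi=\frac{h}{\|h\|}=\pi^{-1/4}e^{-x^2/2},\qquad Q=1-|\varphi\rangle\langle\varphi|,\qquad
U=\frac{h}{\langle\varphi,h\varphi\rangle}=\sqrt{\tfrac32}\,e^{-x^2/2}.
\eeq
In a state $\chi$, the left side of Eq.~(\ref{Eq:Key}) has expectation value $\langle\Xi,\dG(h)\Xi\rangle$, where
\beq
\Xi=a^\dagger(h)\,\Gamma(e^{-K})\chi=\|h\|\,a^\dagger(\varphi)\,\eta,\qquad \eta=\Gamma(Qe^{-K})\chi .
\eeq
The projector $Q$ can be inserted because $a^\dagger(\varphi)^2=0$. The orbital $\varphi$ is empty in $\eta$, so the anticommutation relations give
\beq
\langle\Xi,\dG(h)\Xi\rangle=\|h\|^2\Big(\langle\varphi,h\varphi\rangle\|\eta\|^2+\langle\eta,\dG(h)\eta\rangle\Big)
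=\Big(\int h^3\Big)\big\langle\eta,[1+\dG(U)]\eta\big\rangle .
\eeq
Since $U\geq0$, we have $1+\sum_iU(x_i)\leq\prod_i[1+U(x_i)]$, that is, $1+\dG(U)\leq\Gamma(1+U)$. Therefore
\beq
\langle\Xi,\dG(h)\Xi\rangle\leq\Big(\int h^3\Big)\langle\chi,\Gamma(S)\chi\rangle,\qquad S=e^{-K}Q\,(1+U)\,Q\,e^{-K}\geq0 .
\eeq
If $S\leq1$, then $\Gamma(S)\leq1$ at every particle number, and Eq.~(\ref{Eq:Key}) follows.

In turn, $S\leq1$ follows from the one-body inequality
\beq
\label{Eq:OneBody}
\int dx\,U\,|Q\psi|^2\leq\|\psi'\|^2+|\langle\varphi,\psi\rangle|^2,\qquad \psi\in H^1(\mathbb R).
\eeq
Indeed, adding $\|Q\psi\|^2$ to both sides gives $Q(1+U)Q\leq1+p^2$, where $p=-i\partial_x$. Hence $S\leq(1+p^2)e^{-p^2}\leq1$.

\subsubsection{The one-body inequality}

Neither side of Eq.~(\ref{Eq:OneBody}) couples even and odd functions, so we treat the two parities separately.

For odd $\psi$, we have $Q\psi=\psi$ and $\psi(0)=0$. On the half-line, the Dirichlet Green's function of $-\partial_x^2$ is $\min(x,y)$. The best constant $c$ in $\int_0^\infty U|\psi|^2\leq c\int_0^\infty|\psi'|^2$ is therefore the operator norm of the kernel $U(x)^{1/2}\min(x,y)\,U(y)^{1/2}$. Bounding it by the Hilbert-Schmidt norm and using polar coordinates, we find
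\beq
c^2\leq\frac32\int_0^\infty\!\!\int_0^\infty dx\,dy\,\min(x,y)^2\,e^{-(x^2+y^2)/2}
=\frac32\cdot2\cdot\Big(\frac\pi4-\frac12\Big)=\frac{3(\pi-2)}{4}<1 .
\eeq

For even $\psi$, let $\bar\psi=\langle\varphi,\psi\rangle/\!\int\varphi$ be its mean with respect to the weight $e^{-x^2/2}$. Since $(\int\varphi)^2=2\sqrt\pi$,
\beq
\label{Eq:Split}
Q\psi=(\psi-\bar\psi)+\bar\psi\,\big(1-\sqrt2\,e^{-x^2/2}\big),\qquad |\bar\psi|^2=\frac{|\langle\varphi,\psi\rangle|^2}{2\sqrt\pi}.
\eeq
Expand $\psi-\bar\psi$ in the Hermite polynomials orthogonal for that weight. They satisfy $\mathrm{He}_n'=n\,\mathrm{He}_{n-1}$ and have squared norms proportional to $n!$. Only degrees $n\geq2$ occur, because $\psi-\bar\psi$ is even and has mean zero. Hence
\beq
\int U\,|\psi-\bar\psi|^2\leq\frac12\int U\,|\psi'|^2\leq\sqrt{\tfrac38}\;\|\psi'\|^2 .
\eeq
The second term of Eq.~(\ref{Eq:Split}) gives a Gaussian integral:
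\beq
|\bar\psi|^2\int U\,\big(1-\sqrt2\,e^{-x^2/2}\big)^2=|\bar\psi|^2\sqrt{3\pi}\,\Big(\frac2{\sqrt3}-1\Big)
=\Big(1-\frac{\sqrt3}{2}\Big)|\langle\varphi,\psi\rangle|^2 .
\eeq
By the triangle and Cauchy-Schwarz inequalities,
\beq
\int U\,|Q\psi|^2\leq\Big(\sqrt{\tfrac38}+1-\tfrac{\sqrt3}{2}\Big)\Big(\|\psi'\|^2+|\langle\varphi,\psi\rangle|^2\Big).
\eeq
The prefactor is less than $3/4$. This proves Eq.~(\ref{Eq:OneBody}), and with it Eq.~(\ref{Eq:Key}).

\subsection{Method of currents}

The second method works in position space. It suffices to check Eq.~(\ref{Eq:Criterion}) for smooth amplitudes whose compact support avoids the hyperplanes on which a spectator sits at $r$. Such functions are dense in $H^{1/4}(M_\tau)$, and hence in the domain of $\Phi_\lambda$.

Let $\sigma_s$ be obtained from $\sigma$ by spreading the source at each $Y\in M_\tau$ uniformly over the circle $\rho=s$ in the normal plane. As shown in the Appendix,
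\beq
\label{Eq:Ring}
\Phi_\lambda[f]=\lim_{s\to0}\left(\frac{\|f\|^2}{\pi}\ln\frac{\rho_0}{s}-\langle\sigma_s,G_\lambda\sigma_s\rangle\right).
\eeq
Suppose that a vector field $\mathbf J$ (the current) and a function $\mu$ (the sink) on $\mathbb R^N$ satisfy
\beq
\label{Eq:Div}
\int\sigma_s\,w=\int\big(\mu\,w-\mathbf J\cdot\nabla w\big)
\eeq
for every smooth, compactly supported, antisymmetric $w$. The Cauchy-Schwarz inequality gives $|\int\sigma_sw|^2\leq(2\|\mathbf J\|^2+\|\mu\|^2/\lambda)\,\langle w,(T+\lambda)w\rangle$. Since $\sigma_s$ is itself antisymmetric, optimizing over $w$ yields Thomson's bound
\beq
\label{Eq:Thomson}
\langle\sigma_s,G_\lambda\sigma_s\rangle\leq2\|\mathbf J\|^2+\frac1\lambda\|\mu\|^2 .
\eeq
Fermi statistics enters through the test functions. They vanish wherever two identical particles meet, so the current may end on those hyperplanes without a sink.

\section{Results\label{Sec:Results}}

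\subsection{Energy of systems with one trimer}

Let $N_3=1$, with $N_1$ and $N_2$ arbitrary. Every antisymmetric source can be written as
\beq
\sigma=\int dr\,\big[(a_r^\dagger\otimes a_r^\dagger)\,\chi_r\big]\otimes|r\rangle .
\eeq
Here $\chi_r$ is a state of the spectators of species 1 and 2, and $|r\rangle$ is a position eigenstate of the particle of species 3. Each of the $N_1N_2$ amplitudes is $f_\tau=\pm\chi_r/\sqrt{3N_1N_2}$. With $dY=\sqrt3\,dr\,dX_{\rm spec}$, this gives $\int dr\,\|\chi_r\|^2=\sqrt3\,\|f\|^2$.

The particle of species 3 propagates with the positive kernel $h_t$. Moving one of the two operators $A_t$ to the other side of the inner product, we obtain
\begin{align}
\langle\sigma,e^{-tT}\sigma\rangle
&=\int dr\,dr'\,h_t(r-r')\,\big\langle\chi_r,\,[A_t(r,r')\otimes A_t(r,r')]\,\chi_{r'}\big\rangle\nonumber\\
&=\int dr\,dr'\,h_t(r-r')\,\big\langle[A_t(r',r)\otimes1]\chi_r,\,[1\otimes A_t(r,r')]\chi_{r'}\big\rangle\nonumber\\
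&\leq\frac12\int dr\,dr'\,h_t(r-r')\Big(\big\|[A_t(r',r)\otimes1]\chi_r\big\|^2+\big\|[1\otimes A_t(r,r')]\chi_{r'}\big\|^2\Big).
\end{align}
We apply Eq.~(\ref{Eq:Key}) to the $r'$ integral in the first term and to the $r$ integral in the second. For every $t>0$, the result is
\beq
\label{Eq:FixedT}
\langle\sigma,e^{-tT}\sigma\rangle\leq\frac{1}{2\sqrt3\,\pi t}\int dr\,\|\chi_r\|^2=\frac{\|f\|^2}{2\pi t}.
\eeq
At $\lambda=\epsilon_B$, the integrand of Eq.~(\ref{Eq:Heat}) is therefore nonnegative. Equation~(\ref{Eq:Criterion}) gives $E\geq-\epsilon_B$, and Eq.~(\ref{Eq:Upper}) gives the reverse inequality. This proves Eq.~(\ref{Eq:Main1}).

No assumption was made about parity or total momentum. The result thus excludes every state below the trimer threshold, including shallow ones that are too large to be resolved in a finite box.

\subsection{Several trimers and saturation of binding}

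We now allow arbitrary populations and construct a current for Eq.~(\ref{Eq:Thomson}). Flux leaves each contact radially. If all spectators are far away, a sink absorbs it. Otherwise, it is carried to the hyperplane on which the nearest spectator meets the member of the triple of its own species. We arrange the construction so that no particle carries the currents of two triples at once.

\subsubsection{Cells and channels}

Fix a length $R_0$, to be chosen below. For $Y\in M_\tau$, let $d$ be the distance from $r$ to the nearest spectator ($d=\infty$ if $N=3$), and put
\beq
R(Y)=\min\big(R_0,\ d/\sqrt6\big).
\eeq
We call $Y$ \emph{isolated} if $d/\sqrt6\geq R_0$, and \emph{crowded} otherwise. The \emph{cell} $\Omega_\tau$ is the disjoint union of the normal discs $\rho<R(Y)$ over all $Y\in M_\tau$. We take $s$ smaller than the minimum of $R$ on the support of $f$.

By Eq.~(\ref{Eq:Polar}), inside $\Omega_\tau$ each member of $\tau$ is less than $d/3$ from $r$. The members are thus less than $2d/3$ from one another and more than $2d/3$ from any spectator. They are consecutive on the line, and the two particles nearest to any member are the other two members. It follows that cells of different triples with a common particle are disjoint. In particular, a configuration belongs to at most $\nu$ cells.

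For almost every crowded $Y$, the nearest spectator is unique. Up to a reflection and a relabeling of the species, it is a particle of species 1 at $x'=r+d$. We drop the indices on the members $x,y,z$ of $\tau$. On the arc $\rho=R$, $|\theta|<\pi/3$, the rightmost member is $x$, and
\beq
\label{Eq:Arc}
x'-x=d\Big(1-\frac{\cos\theta}{3}\Big),\qquad
x'-\frac{y+z}{2}=d\Big(1+\frac{\cos\theta}{6}\Big),\qquad
y-z=\frac{d\sin\theta}{\sqrt3}.
\eeq
From each point of the arc, draw the segment along which $x$ increases to $x'$ while all other coordinates stay fixed. We call these segments \emph{channels}. They have two properties.

(i) Two distinct channels with the same moving particle do not meet. Along a channel, the right neighbor of $x$ is the identical particle $x'$, and its two left neighbors are $y$ and $z$. The configuration and the moving particle therefore determine the direction of motion, the triple, and $x'$. It remains to recover $(d,\theta)$ from $(y,z)$. The ratio of the last two expressions in Eq.~(\ref{Eq:Arc}) fixes $\sin\theta/(1+\frac16\cos\theta)$, which is strictly increasing on the arc. This determines $\theta$, and then $d$. The Jacobian of this change of variables is
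\beq
\label{Eq:Jac}
dy\,dz=\frac{d}{\sqrt3}\Big(\cos\theta+\frac16\Big)\,dr\,d\theta .
\eeq

(ii) A channel enters no cell whose triple contains the moving particle. Such a triple would consist of three consecutive particles of different species, so it could only be $\tau$. But along the channel $\rho$ increases from $d/\sqrt6$, because $x$ lies to the right of the center of the triple. Meanwhile, the distance from that center to $x'$ decreases from $d$. The channel therefore stays outside $\Omega_\tau$.

\subsubsection{Cost of the current}

Let $\hat{\boldsymbol\rho}$ be the radial unit vector in the normal plane and $\Theta$ the step function. On the disc of an isolated point $Y$, we take
\beq
\mathbf J=f_\tau(Y)\,\frac{\hat{\boldsymbol\rho}}{2\pi\rho}\Big[\Theta(\rho-s)-\frac{\rho^2}{R_0^2}\Big],\qquad
\mu_\tau=\frac{f_\tau(Y)}{\pi R_0^2}.
\eeq
The flux emitted at $\rho=s$ is absorbed uniformly, and none reaches the rim. Integration over the disc gives
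\beq
\label{Eq:CostIso}
2\int|\mathbf J|^2=\frac{|f_\tau|^2}{\pi}\Big(\ln\frac{R_0}{s}-\frac34+\frac{s^2}{R_0^2}\Big),\qquad
\int|\mu_\tau|^2=\frac{|f_\tau|^2}{\pi R_0^2}.
\eeq

On the disc of a crowded point, we use no sink and take
\beq
\mathbf J=f_\tau(Y)\Big[\frac{\hat{\boldsymbol\rho}}{2\pi\rho}\Theta(\rho-s)+\nabla_{\!\perp} v\Big],\qquad
v=\frac1\pi\sum_{k\geq1}\frac{b_k}{k}\Big(\frac\rho R\Big)^k\cos k\theta,\qquad b_k=\frac{\sin(k\pi/3)}{k\pi/3},
\eeq
where $\nabla_{\!\perp}$ is the gradient in the normal plane. The function $v$ is harmonic. The flux per unit angle through the rim is $f_\tau(1+2\sum_kb_k\cos k\theta)/2\pi$. This equals $3f_\tau/2\pi$ on the arc $|\theta|<\pi/3$ and vanishes elsewhere. The two terms of $\mathbf J$ are orthogonal after angular integration, so
\beq
\label{Eq:CostDisc}
2\int|\mathbf J|^2=\frac{|f_\tau|^2}{\pi}\Big(\ln\frac Rs+c_1\Big),\qquad
c_1=2\sum_{k\geq1}\frac{b_k^2}{k}=\frac{13\,\zeta(3)}{\pi^2}<1.59 .
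\eeq

This flux continues along the channels and ends at $x=x'$. At fixed spectator positions, the element $dr\,d\theta$ emits the flux $(3f_\tau/2\pi)\sqrt3\,dr\,d\theta$. Dividing by the cross section in Eq.~(\ref{Eq:Jac}) gives the channel current
\beq
J_x=\frac{9\,f_\tau(Y)}{2\pi d\,(\cos\theta+\frac16)} .
\eeq
The channel has length $d(1-\frac13\cos\theta)$, so $d$ cancels from the cost. The channels contribute $c_2|f_\tau|^2dY/\pi$ to $2\int|\mathbf J|^2$, where
\beq
\label{Eq:CostChannel}
c_2=9\cdot\frac{3}{2\pi}\int_{-\pi/3}^{\pi/3}d\theta\,\frac{1-\frac13\cos\theta}{\cos\theta+\frac16}
\leq9\left[\frac54-\frac{19}{14}\Big(\frac{3\sqrt3}{2\pi}-\frac12\Big)\right]<7.26 .
\eeq
For the estimate, note that the integrand is a convex function of $\cos\theta\in[\frac12,1]$, with end values $5/4$ and $4/7$. We replaced it by its chord and used that $\cos\theta$ has mean $3\sqrt3/2\pi$ on the arc.

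\subsubsection{Lower bound}

Let $\mathbf J$ be the sum of all these currents, and let $\mu=\sum_\tau\mu_\tau$. All flux emitted by $\sigma_s$ ends either in a sink or on a hyperplane where $w$ vanishes. Thus Eq.~(\ref{Eq:Div}) holds.

A cell current has components only along the coordinates of its own triple, and a channel current only along its moving particle. By the disjointness of the cells and properties (i) and (ii), each Cartesian component of $\mathbf J$ receives at most one contribution at almost every point. The costs computed above therefore add, with no cross terms. Since at most $\nu$ cells overlap, we also have $|\mu|^2\leq\nu\sum_\tau|\mu_\tau|^2$.

We insert Eqs.~(\ref{Eq:CostIso}), (\ref{Eq:CostDisc}) and~(\ref{Eq:CostChannel}) in Eq.~(\ref{Eq:Thomson}), and use $R\leq R_0$ and $c_1+c_2<8.85$. The terms in $\ln s$ cancel in Eq.~(\ref{Eq:Ring}), leaving
\beq
\Phi_\lambda[f]\geq\frac{\|f\|^2}{\pi}\left[\ln\frac{\rho_0}{R_0}-\max\Big(8.85,\ \frac{\nu}{\lambda R_0^2}-\frac34\Big)\right].
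\eeq
The bracket vanishes for $R_0=e^{-8.85}\rho_0$ and $\lambda=\nu/(9.6\,R_0^2)$. With $\rho_0$ from Eq.~(\ref{Eq:BP}), Eq.~(\ref{Eq:Criterion}) gives
\beq
E\geq-\frac{e^{17.7+2\gamma}}{19.2}\,\nu\,\epsilon_B>-10^7\,\nu\,\epsilon_B .
\eeq
Together with Eq.~(\ref{Eq:Upper}), this proves Eq.~(\ref{Eq:Main2}).

\section{Summary and Conclusions\label{Sec:Conclusions}}

We have studied 1D fermions with an anomalous three-body attraction at arbitrary particle number, directly in the continuum. Whenever only one trimer can form, the ground-state energy is exactly $-\epsilon_B$. This proves the absence of further binding that Ref.~\cite{MD} observed in five small systems, and extends it to all $N_1+N_2+1$ systems. The reason is quantitative. Exchange attracts the spectators in the odd wave, but the attraction is bounded by a Gaussian well, Eq.~(\ref{Eq:OneBody}), that cannot overcome their kinetic energy.

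For any number of trimers, the binding energy per trimer is bounded by a constant independent of all three populations. The collapse that occurs for bosons with the same interaction~\cite{Sekino} therefore does not occur for fermions.

Our constant is large because the cost of the current enters it exponentially, and it is not an estimate of the physical energy. The natural conjecture is that $E=-\nu\epsilon_B$ for all populations. We have proved it for $\nu=1$. For $\nu\geq2$, Eq.~(\ref{Eq:FixedT}) must fail, since it would imply $E\geq-\epsilon_B$. A sharp argument will have to account for spectators that are themselves bound in trimers.

\appendix*
\section{Exchange terms and the limit $s\to0$}

\emph{Boundedness.} Let $\tau\neq\tau'$, so that $N\geq4$. The intersection $M_\tau\cap M_{\tau'}$ has dimension $N-2-n$, where $n=1$ if the triples share two particles and $n=2$ otherwise. Write points of $M_\tau$ and $M_{\tau'}$ as $l+\xi$ and $l'+\xi'$, with $l,l'$ in the intersection and $\xi,\xi'$ orthogonal to it. The $n$-dimensional spaces containing $\xi$ and $\xi'$ meet only at the origin, so $|\xi-\xi'|^2\geq\text{const}\,(|\xi|^2+|\xi'|^2)$.

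The kernel of $G_\lambda$ is positive and at most $\text{const}\,|X-X'|^{2-N}$. Its integral over $l-l'$ is therefore at most $\text{const}\,(|\xi|^2+|\xi'|^2)^{-n/2}$. The Schur test with weight $|\xi|^{-n/2}$ now shows that the exchange term is absolutely convergent and bounded on $L^2$, uniformly in $\lambda$. This also justifies writing it as a time integral in Eq.~(\ref{Eq:Heat}).

\emph{Derivation of Eq.~(\ref{Eq:Ring}).} After a Fourier transformation along $M_\tau$, the kernel of $G_\lambda$ in the normal plane is $K_0(\kappa|\boldsymbol\rho-\boldsymbol\rho'|)/\pi$, with $\kappa^2=2(T_\tau+\lambda)$. Averaging both points over the circle of radius $s$ gives
\beq
\frac1\pi I_0(\kappa s)K_0(\kappa s)=\frac1\pi\ln\frac{\rho_0}{s}-\frac1{2\pi}\ln\frac{T_\tau+\lambda}{\epsilon_B}+o(1).
\eeq
The remainder is bounded by a constant times $\ln(2+\kappa s)$, so dominated convergence applies to smooth amplitudes of compact support.

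In an exchange term, the averaging multiplies the momentum-space integrand by two Bessel functions $J_0$, which are bounded by one and tend to one. The product of the two amplitudes decays rapidly along $M_\tau+M_{\tau'}$, which has dimension $N-2+n\geq N-1$. In the one direction that may remain, $G_\lambda$ is integrable. Dominated convergence applies again, and Eq.~(\ref{Eq:Ring}) follows.

\end{document}
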